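\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HI}{H^\infty}
\newcommand{\Wa}{W^\alpha}
\newcommand{\Ha}{\mathcal{H}^\alpha}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\En}[1]{\Bigl\Vert #1\Bigr\Vert_{\E}}
\newcommand{\SF}[1]{\ensuremath{(\mathrm{SF}_{#1})}}
\DeclareMathOperator{\dist}{dist}
\let\Re=\relax \DeclareMathOperator{\Re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Square functions and H\"ormander calculus]
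{Square functions and H\"ormander calculus: general Banach spaces and the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A60, 42B15, 42B25, 46B09}
\keywords{Functional calculus, Square functions, H\"ormander spectral multipliers, Cotype, Gaussian estimates}

\begin{document}

\begin{abstract}
Kriegler characterized the matricially $\gamma$-bounded H\"ormander calculus of an operator $A$ by a square function estimate for $A^{it}$, assuming property $(\alpha)$ and a bounded $\HI$ calculus.
We give a characterization that needs neither hypothesis.
We also show that his square function estimate implies the H\"ormander theorem on every Banach space if the $\HI$ calculus is bounded, and that on spaces of cotype $2$ it does so by itself.
In the converse direction, the optimal loss is half a derivative.
Under generalized Gaussian estimates in dimension $d$, we prove the H\"ormander theorem on $L^p$, $p\neq2$, at the critical order $d|\frac1p-\frac12|+\frac12$, and we show that this order cannot be lowered.
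\end{abstract}

\maketitle

\section{Introduction}\label{Sec Intro}

H\"ormander's theorem \cite{Hor} gives a smoothness condition on $f:(0,\infty)\to\mathbb C$ under which $f(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$.
To state it, put $\jb t=(1+t^2)^{1/2}$.
For $\alpha>\frac12$, let $\Wa$ be the Hilbert space of functions
\[
f(\lambda)=\int_\R \Me f(t)\lambda^{it}\,dt,\qquad \|f\|_{\Wa}=\|\jb t^\alpha \Me f\|_{L^2(\R)}<\infty .
\]
Thus $f\circ\exp$ lies in the Sobolev space $W^\alpha_2(\R)$.
Fix $\phi_0\in C_c^\infty(\frac12,2)$ such that the functions $\phi_k=\phi_0(2^{-k}\cdot)$, $k\in\Z$, sum to $1$.
The H\"ormander class $\Ha$ is defined by the norm $\|f\|_{\Ha}=\sup_k\|\phi_kf\|_{\Wa}$, and H\"ormander's condition is $f\in\Ha$ for some $\alpha>\frac d2$.

Now let $A$ be a sectorial operator with bounded imaginary powers on a Banach space $X$.
Kriegler \cite{Kr} related the boundedness of the calculus $\Ha\to B(X)$, $f\mapsto f(A)$, to the square function estimate
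\begin{equation}\tag{$\mathrm{SF}_\alpha$}
Q_\alpha(x):=\|\jb t^{-\alpha}A^{it}x\|_{\gamma(\R,X)}\le C\|x\|\qquad(x\in X).
\end{equation}
On $L^p$, the left-hand side is equivalent to $\|(\int_\R|\jb t^{-\alpha}A^{it}x|^2dt)^{1/2}\|_p$.
He assumed that $X$ has Pisier's property $(\alpha)$ and that $A$ is $0$-sectorial with a bounded $\HI$ calculus.
Under these hypotheses, he proved that \SF{\alpha} holds if and only if the $\Ha$ calculus is matricially $\gamma$-bounded \cite[Theorem 1.1]{Kr}.
This strong form of boundedness is recalled in Section \ref{Sec Prelims}.

Kriegler and Weis later characterized the $R$-bounded $\Ha$ calculus under the same hypotheses \cite{KW1}.
They also gave sufficient conditions for it in terms of norm bounds and $R$-bounds \cite{KW2}, which Haase and Pannasch \cite{HP} extended to positive sectoriality angles.

Our first goal is to find out what remains of Kriegler's theorem without its hypotheses.
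For $x_1,\dots,x_n\in X$ put
\[
Q_\alpha(x_1,\dots,x_n)=\bigl\|(j,t)\mapsto\jb t^{-\alpha}A^{it}x_j\bigr\|_{\gamma(\{1,\dots,n\}\times\R,X)} .
\]
Let $(\gamma_j)$ be independent standard Gaussian variables, and write $\|Z\|_\E=(\E\|Z\|^2)^{1/2}$.

\begin{thm}\label{Thm Main}
Let $A$ be a sectorial operator with bounded imaginary powers on an arbitrary Banach space $X$, and let $\alpha>\frac12$.
\begin{enumerate}
\item $A$ has a matricially $\gamma$-bounded $\Ha$ calculus if and only if, uniformly in $n$ and $x_1,\dots,x_n\in X$,
\begin{equation}\label{Equ Amplified}
Q_\alpha(x_1,\dots,x_n)\cong\En{\sum_j\gamma_jx_j}.
\end{equation}
\item Assume \SF{\alpha}. Then the following are equivalent:
\begin{enumerate}
\item $A$ has a bounded $\HI$ calculus;
\item $Q_\alpha(x)\cong\|x\|$ for $x\in X$;
\item $A$ has a bounded $\Ha$ calculus.
\end{enumerate}
If the $\HI$ calculus is $\gamma$-bounded, then so is the $\Ha$ calculus.
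\item If $X$ has cotype $2$, then \SF{\alpha} alone implies (a), (b) and (c).
\end{enumerate}
\end{thm}

Under property $(\alpha)$, condition \eqref{Equ Amplified} reduces to (b), so Theorem \ref{Thm Main} contains Kriegler's theorem (Remark \ref{Rem Alpha}).
It also applies to spaces such as the Schatten classes.
In Proposition \ref{Prop Geometry} we show that the passage from \SF{\alpha} to \eqref{Equ Amplified} is unavoidable without property $(\alpha)$.
We also show there that, among UMD spaces, cotype $2$ is the exact condition for (3).
On Lebesgue spaces the outcome is the following.

\begin{cor}\label{Cor Lp}
Let $A$ be a sectorial operator with bounded imaginary powers on $L^p(\Omega)$, $1\le p\le2$, and let $\alpha>\frac12$.
Then \SF{\alpha} holds if and only if $A$ has a matricially $\gamma$-bounded $\Ha$ calculus.
This is false for every $p\in(2,\infty)$.
\end{cor}

In the other direction, \cite[Proposition 5.9]{Kr} shows that under property $(\alpha)$ a bounded $\Ha$ calculus implies \SF{\beta} for $\beta>\alpha+1$.
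It also gives a counterexample on a Hilbert space for $\beta=\alpha+\frac12$.
We close this gap, under weaker assumptions on both the space and the calculus.
For non-integer $s>0$, let $\Lambda^s$ be the space of those $f$ for which $f\circ\exp$ lies in the H\"older space $C^s_b(\R)$.

\begin{thm}\label{Thm Converse}
Let $A$ be a sectorial operator with a bounded $\Lambda^s$ calculus on a space of finite cotype.
Then \SF{\beta} holds for all $\beta>s+\frac12$.
In particular, on such a space a bounded $\Ha$ calculus implies \SF{\beta} for all $\beta>\alpha+\frac12$.
\end{thm}

The application in \cite{Kr} concerns self-adjoint operators satisfying generalized Gaussian estimates with an exponent $p_0\in[1,2)$ on a space of homogeneous type of dimension $d$ (Assumption \ref{Ass GGE}).
Our second goal is the exact order of the H\"ormander theorem in this class.
Put
\[
\alpha_p=d\Bigl|\frac1p-\frac12\Bigr|+\frac12 .
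\]

\begin{thm}\label{Thm Gauss}
Let $A$ satisfy Assumption \ref{Ass GGE}, and let $p\in(p_0,p_0')$, $p\ne2$.
\begin{enumerate}
\item For $\alpha>\alpha_p$, \SF{\alpha} holds on $L^p(\Omega)$ and the $\Ha$ calculus is matricially $\gamma$-bounded.
\item For $\alpha=\alpha_p$, the $\Ha$ calculus on $L^p(\Omega)$ is bounded.
\end{enumerate}
The order is optimal.
For each integer $d\ge1$ there is a bounded potential $V\ge0$ on $\R^d$ such that $-\Delta+V$ has no bounded $\Ha$ calculus on $L^p(\R^d)$, and fails \SF{\alpha}, whenever $1<p<\infty$ and $\frac12<\alpha<\alpha_p$.
\end{thm}

Part (1) is proved in \cite[Theorem 5.6]{Kr} for $\alpha>\alpha_{p_0}$; related bounds for Stein's square function are in \cite{CDY}.
Boundedness of the calculus was known for $\alpha>\frac{d+1}2$ \cite{Heb,DOS,Bl1}, and more precisely for $\alpha>\alpha_p$ (see Kunstmann and Uhl \cite{KU}).
The main new points are therefore the endpoint (2) and the optimality.
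Letting $p\to1$, we see that the order $\frac{d+1}2$ of \cite{Heb,DOS,Bl1} is best possible.
The lower bound recorded in \cite[Section 1]{KU} is $\frac d2+\frac16$.
An obstruction of similar form on a non-doubling space was found in \cite{CHSY}.

One endpoint is left open.
At $\alpha=\alpha_p$, the estimate \SF{\alpha} fails in general when $p<2$ (Remark \ref{Rem Endpoint}), and we do not know whether it holds when $p>2$.

Section \ref{Sec Prelims} fixes notation.
Section \ref{Sec Square} contains the two estimates that replace property $(\alpha)$.
Theorems \ref{Thm Main} and \ref{Thm Converse} are proved in Section \ref{Sec Hormander}.
Section \ref{Sec Appl} contains the examples and the proof of Theorem \ref{Thm Gauss}, apart from two lemmas which are proved in Section \ref{Sec Lemmas}.

\section{Preliminaries on Gaussian sums, H\"ormander classes and Functional calculus}\label{Sec Prelims}

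\subsection*{Random sums and square functions}
Banach spaces and Gaussian variables are complex, and $\E|\gamma_j|^2=1$.
The letter $\epsilon$ denotes independent variables uniformly distributed on the unit circle.
Distinct random families are independent.
The facts in this subsection can be found in \cite[Chapters 6--9]{HNVW}.

One always has $\|\sum\epsilon_kx_k\|_\E\lesssim\|\sum\gamma_kx_k\|_\E$.
If $X$ has finite cotype, then by a theorem of Maurey and Pisier there is $r<\infty$ such that
\begin{equation}\label{Equ MP}
\En{\sum_k\epsilon_k\xi_kx_k}\lesssim\|\xi_0\|_{L^r}\En{\sum_k\epsilon_kx_k}
\end{equation}
for independent, identically distributed scalar variables $\xi_k$.
Property $(\alpha)$ means that $\|\sum\gamma_j\gamma_k'x_{jk}\|_\E\cong\|\sum\gamma_{jk}x_{jk}\|_\E$.
A set $\tau\subset B(X)$ is $\gamma$-bounded if $\|\sum\gamma_jT_jx_j\|_\E\lesssim\|\sum\gamma_jx_j\|_\E$ for $T_j\in\tau$.

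For an operator $S$ from a Hilbert space $H$ to $X$, let $\|S\|_\gamma$ be the supremum of $\|\sum\gamma_lSe_l\|_\E$ over finite orthonormal systems $(e_l)$.
It is enough to use the finite subsets of one orthonormal basis.
We have the ideal property $\|SV\|_\gamma\le\|S\|_\gamma\|V\|$.
Call $(g_k)\subset H$ a Bessel sequence if $\|\sum c_kg_k\|\lesssim\|c\|_2$.
For such a sequence,
\begin{equation}\label{Equ Bessel}
\En{\sum_k\gamma_kSg_k}\lesssim\|S\|_\gamma .
\end{equation}
For a continuous function $y:\R\to X$, $\|y\|_{\gamma(\R,X)}\in[0,\infty]$ is the $\gamma$-norm of $h\mapsto\int hy$, defined initially on $C_c(\R)\subset L^2(\R)$.
The definition on $\{1,\dots,n\}\times\R$ is the same.
If $X$ does not contain $c_0$, these are the $\gamma$-radonifying norms used in \cite{Kr}.

\subsection*{H\"ormander classes}
Let $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$.
The spaces $\Wa$, $\HI(\Sigma_\omega)$ and $\Lambda^s$, $s>\alpha$, embed into $\Ha$.
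Moreover,
\begin{equation}\label{Equ Local}
\|g\|_{\Wa}^2\cong\sum_k\|\phi_kg\|_{\Wa}^2,\qquad \|fg\|_{\Wa}\lesssim\|f\|_{\Ha}\|g\|_{\Wa};
\end{equation}
see \cite{Str} and \cite[2.4.7]{Tri}.
For a finite matrix $F=[f_{ij}]$, the operator space norms of \cite[Section 4]{Kr} are
\[
\|F\|_{\Wa}^2=\sup_{\|c\|_2\le1}\sum_j\Bigl\|\sum_ic_if_{ij}\Bigr\|_{\Wa}^2,\qquad
\|F\|_{\Ha}=\sup_k\|\phi_kF\|_{\Wa}.
\]
We shall use the holomorphic functions
\[
\psi(\lambda)=\Bigl(\frac{\lambda}{(1+\lambda)(2+\lambda)}\Bigr)^{1/3},\qquad \psi_k=\psi(2^{-k}\cdot),
\]
and the telescoping sums
\[
\sigma_N(\lambda)=\sum_{|k|\le N}\psi_k(\lambda)^3=\frac1{1+2^{-N-1}\lambda}-\frac1{1+2^N\lambda}.
\]
The sum $\sum_k|\psi_k|$ is bounded on each $\Sigma_\omega$, $\omega<\pi$, and
\begin{equation}\label{Equ psi}
\|\phi_l\psi_k\|_{\Wa}+\|\phi_l\psi_k^2\|_{\Wa}\lesssim2^{-|k-l|/3}.
\end{equation}
By \eqref{Equ Local}, both $(\psi_k^2)$ and $(\phi_k)$ are Bessel sequences in $\Wa$.

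\subsection*{Sectorial operators and functional calculus}
Sectorial operators have dense domain, dense range and an angle $\omega(A)<\pi$.
In particular, $\sigma_N(A)\to I$ strongly.
Let $\El$ be the algebra of functions that are bounded and holomorphic on some $\Sigma_\omega$, $\omega>\omega(A)$, and decay polynomially at $0$ and $\infty$.
For $f\in\El$, the Cauchy integral defines $f(A)\in B(X)$ \cite{CDMY}.
We say that $A$ has a bounded $E$ calculus if $\|f(A)\|\lesssim\|f\|_E$ on $\El\cap E$.
Here $E$ is $\Wa$, $\Ha$, $\Lambda^s$, or $\HI=\HI(\Sigma_\omega)$ for some $\omega\in(\omega(A),\pi)$.

Suppose that $A$ has bounded imaginary powers.
For $f\in\El$, the function $\Me f$ decays like $e^{-\omega|t|}$ for some $\omega>\omega(A)$.
Fubini's theorem then gives the standard formula (cf.\ \cite[Section 3]{KW1})
\begin{equation}\label{Equ Mellin}
f(A)x=\int_\R\Me f(t)A^{it}x\,dt\qquad(x\in D(A)\cap R(A)).
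\end{equation}
By the Cauchy--Schwarz inequality, \SF{\alpha} therefore implies that $A$ has a bounded $\Wa$ calculus.

If $\Me f$ is the convolution of some $h\in C_c(\R)$ with a Gaussian kernel, then $f\in\El$.
Hence $\El$ is dense in $\Wa$, and a bounded $\Wa$ calculus extends to a homomorphism on $\Wa$.
Letting the kernel shrink, we obtain \eqref{Equ Mellin} whenever $\Me f\in C_c(\R)$, and then for all $x\in X$ by density.
Consequently, if the $\Wa$ calculus is bounded and $\mathbf x=(x_1,\dots,x_n)$, then $Q_\alpha(\mathbf x)=\|S_{\mathbf x}\|_\gamma$, where
\begin{equation}\label{Equ S}
S_{\mathbf x}:\ell^2_n(\Wa)\to X,\qquad (g_j)\mapsto\sum_jg_j(A)x_j .
\end{equation}

A bounded $\Ha$ calculus extends to a homomorphism on $\Ha$ through the strong limit $f(A)=\lim_N(f\sigma_N)(A)$.
Indeed, these operators are uniformly bounded, and $(f\sigma_N)(A)g(A)y\to(fg)(A)y$ for $g\in\Wa$ and $y\in X$.
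The calculus is called $\gamma$-bounded if it maps the unit ball to a $\gamma$-bounded set.
It is called matricially $\gamma$-bounded if, for all finite matrices $F$,
\begin{equation}\label{Equ Mat}
\En{\sum_{i,j}\gamma_if_{ij}(A)x_j}\lesssim\|F\|_{\Ha}\En{\sum_j\gamma_jx_j}.
\end{equation}
Multiplication by $\sigma_N$ is uniformly bounded on $\Wa$, so both properties need only be checked for functions in $\Wa$.

\section{Consequences of a square function estimate}\label{Sec Square}

The calculus acts on a square function through an operator on the underlying Hilbert space.
This idea is due to Kalton and Weis \cite{KaW}, and is called subordination in \cite{HH}.
In our case the operator is multiplication by a matrix, and its norm is controlled by the matrix norm of $\Ha$.

\begin{lem}\label{Lem Mult}
For a finite matrix $F=[f_{ij}]$ over $\Ha$ and $g_i\in\Wa$,
\[
\sum_j\Bigl\|\sum_ig_if_{ij}\Bigr\|_{\Wa}^2\lesssim\|F\|_{\Ha}^2\sum_i\|g_i\|_{\Wa}^2 .
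\]
\end{lem}

\begin{proof}
We first prove this for entries in $\Wa$, with $\|F\|_{\Wa}$ on the right.
Put
\[
a(u,s)=\jb u^\alpha\jb s^\alpha\Bigl(\sum_j\Bigl|\sum_i\Me g_i(u)\Me f_{ij}(s)\Bigr|^2\Bigr)^{1/2}.
\]
Integrating first in $s$ gives $\iint a^2\le\|F\|_{\Wa}^2\sum_i\|g_i\|_{\Wa}^2$.
Let $h_j=\sum_ig_if_{ij}$.
Since $\Me$ turns products into convolutions, the Minkowski and Cauchy--Schwarz inequalities give
\[
\sum_j|\Me h_j(t)|^2\le\int\jb u^{-2\alpha}\jb{t-u}^{-2\alpha}du\cdot\int a(u,t-u)^2du .
\]
The first factor is $\lesssim\jb t^{-2\alpha}$ because $2\alpha>1$.
Multiplying by $\jb t^{2\alpha}$ and integrating proves the claim.

For general $F$, apply this to $\phi_kF$ and the functions $(\phi_{k-1}+\phi_k+\phi_{k+1})g_i$.
Then sum over $k$, using \eqref{Equ Local}.
\end{proof}

Suppose that \SF{\alpha} holds, that $f_{ij}\in\Wa$, and that $y_i=\sum_jf_{ij}(A)x_j$.
Then $S_{\mathbf y}$ is the composition of $S_{\mathbf x}$ with the map $(g_i)_i\mapsto(\sum_ig_if_{ij})_j$.
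Lemma \ref{Lem Mult} and the ideal property give
\begin{equation}\label{Equ Sub}
Q_\alpha(\mathbf y)\lesssim\|F\|_{\Ha}\,Q_\alpha(\mathbf x).
\end{equation}

The next statement was proved in \cite{LM} for $L^p$ spaces and in \cite{HK} under property $(\alpha)$.
The sign argument familiar from the little Grothendieck theorem gives it on any space.

\begin{prop}\label{Prop R}
Let $H$ be a Hilbert space, and let $u:H\to B(X)$ be linear with $\|u(\cdot)x\|_\gamma\le C\|x\|$.
Then, for $h_i$ in the unit ball of $H$ and $x_i\in X$,
\[
\En{\sum_i\epsilon_iu(h_i)x_i}\le\frac{2C}{\sqrt\pi}\En{\sum_i\epsilon_ix_i}.
\]
\end{prop}

\begin{proof}
By the contraction principle we may assume $\|h_i\|=1$.
Let $G=\sum_l\gamma_le_l$, where $(e_l)$ is an orthonormal basis of the span of the $h_i$.
Put $g_i=\langle G,h_i\rangle$ and $\theta_i=\overline{g_i}/|g_i|$.
The vector $G-g_ih_i$ is centred and independent of $g_i$, so $\E(\theta_iG)=\frac{\sqrt\pi}2h_i$.
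Hence
\[
\frac{\sqrt\pi}2\sum_i\epsilon_iu(h_i)x_i=\E_G\Bigl[u(G)\sum_i\epsilon_i\theta_ix_i\Bigr].
\]
For fixed $G$, the families $(\epsilon_i\theta_i)$ and $(\epsilon_i)$ have the same distribution.
By Jensen's inequality, the second moment of the right-hand side is therefore at most
\[
\E_\epsilon\E_G\Bigl\|u(G)\sum_i\epsilon_ix_i\Bigr\|^2\le C^2\,\E\Bigl\|\sum_i\epsilon_ix_i\Bigr\|^2.\qedhere
\]
\end{proof}

\section{The H\"ormander calculus on a general Banach space}\label{Sec Hormander}

\begin{proof}[Proof of Theorem \ref{Thm Main}]
Throughout, sums over $k$ run over $|k|\le N$.

(1) Assume \eqref{Equ Amplified}.
The case $n=1$ gives \SF{\alpha}.
Applying \eqref{Equ Amplified} to both sides of \eqref{Equ Sub} then gives \eqref{Equ Mat}.

Conversely, assume \eqref{Equ Mat}, and let $(e_l)$ be a finite orthonormal system in $\Wa$.
Consider the matrix with entry $\delta_{jj'}e_l$ in row $(j,l)$ and column $j'$.
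Its $\Wa$ norm is $1$, so its $\Ha$ norm is $\lesssim1$.
Thus
\[
\En{\sum_{j,l}\gamma_{jl}e_l(A)x_j}\lesssim\En{\sum_j\gamma_jx_j},
\]
which is the upper bound in \eqref{Equ Amplified}.
Next consider the matrix with entry $\delta_{jj'}\psi_k$ in row $j'$ and column $(j,k)$.
Its $\Ha$ norm is $\lesssim1$ by \eqref{Equ psi}.
Applying it to the vectors $\psi_k^2(A)x_j$ and using \eqref{Equ Bessel}, we get
\[
\En{\sum_j\gamma_j\sigma_N(A)x_j}\lesssim\En{\sum_{j,k}\gamma_{jk}\psi_k^2(A)x_j}\lesssim Q_\alpha(\mathbf x).
\]
The lower bound follows as $N\to\infty$.

(2) Assume (a). We have
\[
\sigma_N(A)x=\E\Bigl[\Bigl(\sum_k\overline{\epsilon_k}\psi_k\Bigr)(A)\sum_k\epsilon_k\psi_k^2(A)x\Bigr],
\]
and the first operator is uniformly bounded.
By \eqref{Equ Bessel}, $\|\sigma_N(A)x\|\lesssim Q_\alpha(x)$, which gives (b).
The implication (b)$\Rightarrow$(c) is \eqref{Equ Sub} for $1\times1$ matrices.
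The implication (c)$\Rightarrow$(a) follows from $\HI(\Sigma_\omega)\hookrightarrow\Ha$.

For the last assertion, we combine Proposition \ref{Prop R} with a localization argument in the manner of \cite{KW2}.
Let $f_i\in\Wa$ with $\|f_i\|_{\Ha}\le1$, so that $\|f_i\psi_k\|_{\Wa}\lesssim1$.
By hypothesis, the operators $T_i^\epsilon=\sum_k\epsilon_{ik}\psi_k(A)$ lie in one $\gamma$-bounded set.
Moreover,
\[
(\sigma_Nf_i)(A)x_i=\E_\epsilon\Bigl[T_i^{\overline\epsilon}\sum_k\epsilon_{ik}(f_i\psi_k)(A)\psi_k(A)x_i\Bigr].
\]
It follows that
\begin{align*}
\En{\sum_i\gamma_i(\sigma_Nf_i)(A)x_i}
&\lesssim\En{\sum_{i,k}\epsilon_{ik}(f_i\psi_k)(A)\,\gamma_i\psi_k(A)x_i}\\
&\lesssim\En{\sum_i\gamma_iT_i^\epsilon x_i}\lesssim\En{\sum_i\gamma_ix_i}.
\end{align*}
The middle step is Proposition \ref{Prop R}, applied for fixed $(\gamma_i)$.
Now let $N\to\infty$.

(3) Divide $[0,1]$ into $n$ equal intervals $J_l$.
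The functions $\sqrt n\jb t^\alpha1_{J_l}$ form a Bessel sequence in $L^2(\R)$, uniformly in $n$.
Cotype $2$ and \eqref{Equ Bessel} give
\[
\sum_ln\Bigl\|\int_{J_l}A^{it}x\,dt\Bigr\|^2\lesssim Q_\alpha(x)^2.
\]
The left-hand side tends to $\int_0^1\|A^{it}x\|^2dt$.
This integral is $\gtrsim\|x\|^2$, since $A^{-it}$ is bounded uniformly in $t\in[0,1]$.
So (b) holds.
\end{proof}

\begin{rem}\label{Rem Alpha}
Let $X$ have property $(\alpha)$.
Computing $\|S_{\mathbf x}\|_\gamma$ in an orthonormal basis gives
\[
Q_\alpha(\mathbf x)^2\cong\E\, Q_\alpha\Bigl(\sum_j\gamma_jx_j\Bigr)^2 .
\]
So \eqref{Equ Amplified} is equivalent to (b), and we recover \cite[Theorem 1.1]{Kr}.
For $1\le p\le2$, the space $L^p$ has property $(\alpha)$ and cotype $2$, so the positive part of Corollary \ref{Cor Lp} follows as well.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Thm Converse}]
Both $\HI(\Sigma_\omega)$ and $W^\beta$ embed into $\Lambda^s$.
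Hence $A$ has bounded imaginary powers and a bounded $W^\beta$ calculus, and $\|f(A)\|\lesssim\|f\|_{\Lambda^s}$ for all $f\in W^\beta$.

Choose a smooth function $\chi_0$ that equals $1$ on $[\frac12,2]$ and is supported in $[\frac14,4]$.
Choose a smooth function $\zeta_0$ that equals $1$ on $[\frac14,4]$ and is supported in $[\frac18,8]$.
Let $\chi_k=\chi_0(2^{-k}\cdot)$, $\zeta_k=\zeta_0(2^{-k}\cdot)$, and
\[
e_{kn}(\lambda)=\jb n^{-\beta}\chi_k(\lambda)(2^{-k}\lambda)^{in}\qquad(k,n\in\Z).
\]
Expand $\phi_kg$ in a Fourier series in the variable $\log(2^{-k}\lambda)\in(-\pi,\pi)$.
By \eqref{Equ Local}, this gives a bounded linear map $g\mapsto(c_{kn})$ from $W^\beta$ to $\ell^2(\Z^2)$ with $g=\sum_k\sum_nc_{kn}e_{kn}$.
By the ideal property, it suffices to prove, uniformly in $N$,
\begin{equation}\label{Equ Random}
\En{\sum_{|k|\le N}G_k(A)x}\lesssim\|x\|,\qquad\text{where } G_k=\sum_{|n|\le N}\gamma_{kn}e_{kn}.
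\end{equation}

The variables $\xi_k=\|G_k\|_{\Lambda^s}$ are independent, identically distributed and almost surely positive.
We claim that each of their moments is bounded uniformly in $N$.
Fix $\sigma\in(s,\beta-\frac12)$.
At each point $y$, the Bessel derivative of order $\sigma$ of $\sum_{|n|\le N}\gamma_n\jb n^{-\beta}e^{iny}$ is Gaussian, with variance at most $\sum_n\jb n^{2\sigma-2\beta}<\infty$.
So the $W^\sigma_r(\T)$ norm of this series has a bounded $r$-th moment for every $r<\infty$.
Since $W^\sigma_r(\T)\hookrightarrow C^s(\T)$ for large $r$, the claim follows.

In \eqref{Equ Random} we may restrict $k$ to one residue class modulo $7$.
The $\zeta_k$ then have disjoint supports, so
\[
\sum_kG_k=\Bigl(\sum_k\overline{\epsilon_k}\,\xi_k^{-1}G_k\Bigr)\Bigl(\sum_k\epsilon_k\xi_k\zeta_k\Bigr).
\]
The first factor has $\Lambda^s$ norm $\lesssim1$, and so does $\sum_k\epsilon_k\zeta_k$.
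Using \eqref{Equ MP}, we conclude that
\[
\En{\sum_kG_k(A)x}\lesssim\En{\sum_k\epsilon_k\xi_k\zeta_k(A)x}\lesssim\En{\sum_k\epsilon_k\zeta_k(A)x}\lesssim\|x\|.
\]
The second assertion follows because $\Lambda^s\hookrightarrow\Ha$ for $s>\alpha$.
\end{proof}

\section{Examples and Applications}\label{Sec Appl}

We first show that the geometric conditions met above are needed.
The examples are Schauder multipliers, a device going back to \cite{BC}.

\begin{prop}\label{Prop Geometry}
Let $\alpha>\frac12$ and let $Y$ be a Banach space.
\begin{enumerate}
\item $Y$ has property $(\alpha)$ if and only if, on every closed subspace of $L^2(0,1;Y)$, \SF{\alpha} and a bounded $\HI$ calculus together imply a matricially $\gamma$-bounded $\Ha$ calculus.
\item Let $Y$ be a UMD space. Then $Y$ has cotype $2$ if and only if, on every closed subspace of $L^2(0,1;Y)$, \SF{\alpha} implies a bounded $\HI$ calculus.
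\item On $L^p(\T)$, $2<p<\infty$, there is a $0$-sectorial operator which satisfies \SF{\alpha} and has no bounded $\HI$ calculus.
\item The conclusion of Theorem \ref{Thm Converse} fails on $c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Property $(\alpha)$ and cotype $2$ pass from $Y$ to subspaces of $L^2(0,1;Y)$.
So the ``only if'' parts follow from Section \ref{Sec Hormander}.

Let $(P_k)_{k\in\Z}$ be mutually annihilating projections on a space $X$.
Assume that their ranges span a dense subspace $X_0$ and that their sums over intervals are uniformly bounded.
Summation by parts shows that $A=\sum_k2^kP_k$ is $0$-sectorial, and $f(A)P_k=f(2^k)P_k$.
In each example below, the operators $A^{it}$ are isometries.
The map $g\mapsto(g(2^k))_k$ is bounded from $\Wa$ to $\ell^2$ and sends the Bessel sequence $(\phi_k)$ to the unit vectors.
Hence
\begin{equation}\label{Equ Schauder}
Q_\alpha(x)\cong\En{\sum_k\gamma_k'P_kx}\qquad(x\in X_0).
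\end{equation}
Since $Q_\alpha$ is lower semicontinuous, it suffices to check \SF{\alpha} on $X_0$.

(3) Let $P_k$ be the Fourier projections.
Then $Q_\alpha(x)\cong\|x\|_2$ on $X_0$.
So \SF{\alpha} holds, while (b) of Theorem \ref{Thm Main} fails.

(4) Let $P_k$ be the coordinate projections.
Then $\|f(A)\|\le\sup_k|f(2^k)|$.
However, if $x$ is a sum of $n$ distinct unit vectors, $Q_\alpha(x)\cong\sqrt{\log n}$ for every $\alpha>\frac12$.

(2) Let $X$ be the completion of the finite sequences $x=(y_k)$ in $Y$ under the norm
\[
\En{\sum_k\gamma_ky_k}+\Bigl\|\sum_kz^ky_k\Bigr\|_{L^2(\T;Y)} .
\]
This space embeds into $L^2(0,1;Y)$.
Its coordinate projections satisfy our assumptions because $Y$ is UMD.
As $Y$ has finite cotype, \eqref{Equ MP} and \eqref{Equ Schauder} give $Q_\alpha(x)\cong\|\sum\gamma_ky_k\|_\E$, so \SF{\alpha} holds.
If the $\HI$ calculus is bounded, then (b) shows that the $L^2(\T;Y)$ norm of a trigonometric polynomial is dominated by its $\gamma$-norm.
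By approximation, the same holds for $\sum_lh_ly_l$, where the $h_l\in L^2(\T)$ are normalized and disjointly supported.
This says that $(\sum\|y_l\|^2)^{1/2}\lesssim\|\sum\gamma_ly_l\|_\E$, so $Y$ has cotype $2$.

(1) Suppose first that $Y$ has finite cotype.
Let $X$ be the completion of the finite sequences under $\|\sum\gamma_ky_k\|_\E$, with the coordinate projections.
The decomposition is unconditional, so the $\HI$ calculus is bounded.
By \eqref{Equ MP}, \SF{\alpha} holds.
Applying \eqref{Equ Mat} to diagonal matrices with entries $\sum_ka_{jk}\phi_k$, $|a_{jk}|\le1$, we get
\[
\En{\sum_{j,k}a_{jk}\gamma_j'\gamma_ky_{jk}}\lesssim\En{\sum_{j,k}\gamma_j'\gamma_ky_{jk}} .
\]
In finite cotype this is Pisier's original form of property $(\alpha)$; see \cite{Pis} and \cite[Section 7.5]{HNVW}.

If $Y$ has no finite cotype, it contains all finite-dimensional spaces uniformly.
Then $\ell^2(Y)$ contains the $\ell^2$-sum $Z$ of the Schatten classes $S^4_n$.
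The space $Z$ has finite cotype and fails property $(\alpha)$ \cite{Pis}.
The preceding construction, applied to $Z$, gives a counterexample inside $L^2(0,1;Y)$.
\end{proof}

We now turn to Theorem \ref{Thm Gauss}.

\begin{assumption}\label{Ass GGE}
$(\Omega,\rho,\mu)$ is a metric space of homogeneous type with $\mu(B(x,\lambda r))\le C\lambda^d\mu(B(x,r))$ for $\lambda\ge1$, where $d>0$.
The operator $A$ is injective, nonnegative and self-adjoint on $L^2(\Omega)$.
There are $p_0\in[1,2)$ and $m\ge2$ such that, for all $x,y\in\Omega$ and $r>0$,
\[
\|1_{B(x,r)}e^{-r^mA}1_{B(y,r)}\|_{p_0\to p_0'}\le C\mu(B(x,r))^{\frac1{p_0'}-\frac1{p_0}}e^{-c(\rho(x,y)/r)^{m/(m-1)}} .
\]
\end{assumption}

The case $p_0=1$ is the pointwise Gaussian bound.
It holds, with $m=2$, for $-\Delta+V$ on $\R^d$ whenever $V\ge0$ is bounded.

Fix $q\in(p_0,2)$ and put
\[
\theta=\frac2q-1\in(0,1),\qquad \nu=\frac{\theta d}2=\alpha_q-\frac12 .
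\]
Fix an integer $M>\frac d2$ so large that
\begin{equation}\label{Equ M}
\theta\Bigl(1+\frac d{2M}\Bigr)<1 .
\end{equation}
For $g(\lambda)=\int_\R\hat g(\tau)e^{i\tau\lambda}d\tau$ and $0<\eta\le1$, smoothness at scale $\eta$ is measured by
\[
\|g\|_{[\eta]}=\int_\R|\hat g(\tau)|(1+\eta|\tau|)^Md\tau .
\]
This norm is submultiplicative and nondecreasing in $\eta$.

At the critical order, the contributions of the different scales of a multiplier are only square summable.
We therefore group the pieces by the size of their coefficients, as in nonlinear approximation.
The essential point is that each group can be rewritten so that its pieces hardly overlap.

\begin{lem}\label{Lem Decomp}
Let $F$ be supported in $[\frac12,2]$ with $\|F\|_{W_2^{\nu+1/2}(\R)}\le1$.
Then
\[
F=\sum_{n\ge0}2^{-n}\sum_{I\in\I_n}\eta_I^\nu g_I ,
\]
where $\#\I_n\le4^{n+1}$, $0<\eta_I\le1$, and the $g_I$ are supported in $[\frac14,4]$ and satisfy
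\[
\|g_I\|_{[\eta_I]}\le C,\qquad\sup_\lambda\sum_{I\in\I_n}|g_I(\lambda)|\le C(n+1).
\]
The constant $C$ depends only on $\nu$ and $M$.
\end{lem}

\begin{lem}\label{Lem Layer}
Let $A$ satisfy Assumption \ref{Ass GGE}, and let $N,L\ge1$.
For each $k$ in a finite subset of $\Z$, let $(g_I,\eta_I)_{I\in\I^k}$ be a family of at most $N$ pairs with $0<\eta_I\le1$.
Assume that the $g_I$ are supported in $[\frac14,4]$, that $\|g_I\|_{[\eta_I]}\le1$, and that $\sum_{I\in\I^k}|g_I|\le L$.
Put
\[
G_z(\lambda)=\sum_k\sum_{I\in\I^k}\eta_I^{zd/2}g_I(2^{-k}\lambda).
\]
Then $\|G_\theta(A)\|_{q\to q}\lesssim LN^{\theta(\frac12+\frac d{4M})}$, uniformly in the set of $k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Thm Gauss}]
(1) By \cite[Theorem 1.6 b)]{KU}, $A$ has a bounded $\Lambda^s$ calculus on $L^p(\Omega)$ for $s>d|\frac1p-\frac12|$.
Theorem \ref{Thm Converse} gives \SF{\alpha} for $\alpha>\alpha_p$.
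Theorem \ref{Thm Main} and Remark \ref{Rem Alpha} give the matricial bound.

(2) By duality we may assume $p=q<2$.
Let $\|f\|_{\Ha}\le1$, where $\alpha=\alpha_q$.
The functions $(\phi_kf)(2^k\cdot)$ are supported in $[\frac12,2]$ and uniformly bounded in $W_2^{\nu+1/2}(\R)$.
Decompose each of them by Lemma \ref{Lem Decomp}; the series converge uniformly.
For each $n$, apply Lemma \ref{Lem Layer} with $N=4^{n+1}$ and $L=n+1$.
For any finite set of $k$, this gives
\[
\Bigl\|\sum_k(\phi_kf)(A)\Bigr\|_{q\to q}\lesssim\sum_{n\ge0}(n+1)\,2^{-n}\,2^{n\theta(1+\frac d{2M})}.
\]
The series converges by \eqref{Equ M}.
The partial sums over $k$ converge strongly to $f(A)$ on $L^2$, so Fatou's lemma gives the same bound for $f(A)$.

\emph{Optimality.}
We construct a sequence of shape resonances.
Write $r=|y|$ for $y\in\R^d$, and put $c_d=(d-1)(d-3)/4$.
For a radial function $u=r^{-(d-1)/2}v$ we have $\Delta u=r^{-(d-1)/2}(v''-c_dr^{-2}v)$.
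Choose a smooth positive radial function $u_0$ equal to $r^{-(d-1)/2}e^{-r}$ for $r\ge1$.
Put $V_0=E+\Delta u_0/u_0$, with $E>0$ so large that $V_0\ge2$.
Then
\[
(-\Delta+V_0)u_0=Eu_0,\qquad V_0=E+1-c_dr^{-2}\quad\text{for }r\ge1.
\]
For large $R$ put
\[
\ell=\tfrac12\log R,\qquad V_R=V_0-2\cdot1_{\{r>\ell\}},\qquad z=E+i/R .
\]
Let $u=r^{-(d-1)/2}v$ be the regular radial solution of $(-\Delta+V_R)u=zu$ with $u(0)=u_0(0)$.

On $r\le1$, this solution is given by a Volterra equation depending analytically on $z$.
Hence $u=u_0+O(1/R)$ there in the $C^1$ norm.
On $[1,\ell]$ we have $v''=\kappa^2v$ with $\kappa=(1-i/R)^{1/2}$.
The data at $r=1$ show that
\[
v=ae^{-\kappa r}+be^{\kappa r},\qquad a=O(1),\quad b=O(1/R).
\]
Thus $|v(\ell)|+|v'(\ell)|\lesssim R^{-1/2}$.
On $[\ell,2R]$ we have $v''=-(1+i/R)v$, so this bound persists up to $r=2R$.
In particular, $|u|+|\nabla u|\lesssim R^{-d/2}$ for $R\le r\le2R$.

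Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and put $w=\chi(\cdot/R)u$.
The function $g=(-\Delta+V_R-z)w$ is supported in $\{R\le r\le2R\}$, and $|g|\lesssim R^{-1-d/2}$.
Therefore
\[
\|w\|_p\gtrsim1,\qquad\|g\|_p\lesssim R^{-1-\frac d2+\frac dp}.
\]
Now choose disjoint balls $B(y_R,2R)$, for $R=2^n$ with $n$ large.
Let $V=V_R(\cdot-y_R)$ on these balls and $V=0$ elsewhere, and let $A=-\Delta+V$.
The translate of $w$ by $y_R$ lies in $D(A)$, and $A-z$ maps it to the translate of $g$.
Hence, for $p>2$,
\[
\|(A-z)^{-1}\|_{p\to p}\gtrsim R^{1+d(\frac12-\frac1p)}=R^{\alpha_p+\frac12}.
\]
On the other hand, $\|(\cdot-z)^{-1}\|_{\Ha}\lesssim R^{\alpha+\frac12}$.
This is a direct computation for integer orders, and follows by interpolation for the others.
So a bounded $\Ha$ calculus forces $\alpha\ge\alpha_p$.
The case $p<2$ follows by duality.
Finally, $A$ has a bounded $\HI$ calculus on $L^p$, so Theorem \ref{Thm Main} shows that \SF{\alpha} also fails for $\alpha<\alpha_p$.
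\end{proof}

\begin{rem}\label{Rem Endpoint}
For $p<2$, part (1) of Theorem \ref{Thm Gauss} does not extend to $\alpha=\alpha_p$.
The classical test for Stein's square function shows this.
Let $A=-\Delta$, and let $\hat x\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ on $\{1\le|\xi|\le2\}$.
By stationary phase, $|A^{it}x(y)|\gtrsim|y|^{-d/2}$ for large $|y|$ and $|y|/2\le t\le|y|$.
For $\alpha=\alpha_p$, the square function of $x$ is thus $\gtrsim|y|^{\frac12-\alpha-\frac d2}=|y|^{-d/p}$, which is not in $L^p$.
\end{rem}

\section{Proofs of Lemmas \ref{Lem Decomp} and \ref{Lem Layer}}\label{Sec Lemmas}

\begin{proof}[Proof of Lemma \ref{Lem Decomp}]
For an interval $I$, let $2I$ and $3I$ be its closed concentric dilates.
Call $b$ a bump on $I$ if it is supported in $3I$ and $\|b^{(l)}\|_\infty\lesssim|I|^{-l}$ for $l\le M+2$.
Then $|\hat b(\tau)|\lesssim|I|(1+|I||\tau|)^{-M-2}$, so
\begin{equation}\label{Equ Bump}
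\|b\|_{[\eta]}\lesssim1\qquad(\eta\le|I|).
\end{equation}

\emph{Step 1: grouping by size.}
Cut $\hat F$ into dyadic pieces.
This gives a uniformly convergent series $F=\sum_{j\ge4}F_j$ such that $\hat F_j$ is supported in $[-2^j,2^j]$ and
\[
\sum_j2^{j(2\nu+1)}\|F_j\|_2^2\lesssim1 .
\]
Let $\chi$ be smooth, equal to $1$ on $[\frac12,2]$ and supported in $[0.45,3]$.
For each $j$, take a partition of unity $(\chi_I)$ indexed by the dyadic intervals of length $2^{-j}$, where $\chi_I$ is a bump supported in $2I$.
We keep only those $I$ for which $\chi\chi_IF_j\ne0$.
They satisfy $3I\subset[\frac14,4]$.
Put
\[
a_I=c\,|I|^{-\nu}\max_{l\le M+2}|I|^l\|(\chi\chi_IF_j)^{(l)}\|_\infty .
\]
We have $\sup_{2I}|h|^2\lesssim|I|^{-1}\int_{2I}(|h|^2+|I|^2|h'|^2)$ for smooth $h$, and $\|F_j^{(l)}\|_2\le2^{jl}\|F_j\|_2$.
Hence
\[
\sum_{|I|=2^{-j}}a_I^2\lesssim c^2\,2^{j(2\nu+1)}\|F_j\|_2^2 .
\]
Choose $c=c(\nu,M)>0$ such that $\sum_Ia_I^2\le1$.
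Then $\I_n=\{I:2^{-n-1}<a_I\le2^{-n}\}$ has at most $4^{n+1}$ elements.
Moreover,
\[
F=\sum_{n\ge0}2^{-n}\sum_{I\in\I_n}|I|^\nu b_I
\]
with absolute convergence, where $b_I$ is a bump supported in $2I$.
We set $\eta_I=|I|$, fix $n$, and modify the $b_I$, $I\in\I_n$.

\emph{Step 2: clusters.}
Let $\xi$ be a median of the centres of the intervals in $\I_n$.
The intervals with $\xi\in3I$ form the cluster of the first generation.
For every other interval, $3I$ lies entirely to the left or entirely to the right of $\xi$.
Each of these two families contains at most half of the intervals.
Repeat the construction within each family, and continue until no intervals remain.

This partitions $\I_n$ into clusters, in at most $2n+3$ generations.
Within a cluster, the intervals $3I$ have a common point.
If $I$ and $I'$ belong to different clusters of the same generation, then $3I\cap3I'=\emptyset$.

It therefore suffices to find, for each cluster $\mathcal C$, functions $g_I$ supported in $\bigcup_{I'\in\mathcal C}3I'$ such that
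\begin{equation}\label{Equ Cluster}
\sum_{I\in\mathcal C}|I|^\nu g_I=\sum_{I\in\mathcal C}|I|^\nu b_I,\qquad
\|g_I\|_{[|I|]}\lesssim1,\qquad\sum_{I\in\mathcal C}|g_I|\lesssim1 .
\end{equation}

\emph{Step 3: summation by parts in a cluster.}
Let $\xi$ be the common point.
The cluster contains at most four intervals of each length.
If $b_I(\xi)=0$, put $g_I=b_I$.
List the remaining intervals as $I_1,I_2,\dots$ in order of nonincreasing length, and note that $\xi\in2I_l$.
Let $\zeta_l$ be a bump on $I_l$ that equals $1$ on $2I_l$, and let $\zeta_0=0$.
Put
\[
c_l=\sum_{l'\ge l}|I_{l'}|^\nu b_{I_{l'}}(\xi),\qquad
g_{I_l}=b_{I_l}-b_{I_l}(\xi)\zeta_l+|I_l|^{-\nu}c_l(\zeta_l-\zeta_{l-1}).
\]
Summation by parts gives the identity in \eqref{Equ Cluster}.
Since $\nu>0$, we have $|c_l|\lesssim|I_l|^\nu$.
The norm bound now follows from \eqref{Equ Bump} and $|I_l|\le|I_{l-1}|$.

For the last bound, put
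\[
\omega_I(\lambda)=\frac{|\lambda-\xi|}{|I|}\,1_{\{|\lambda-\xi|\le3|I|\}} .
\]
Summing a geometric series gives $\sum_{I\in\mathcal C}\omega_I\lesssim1$.
A bump on $I$ that vanishes at $\xi$ is $O(\omega_I)$.
This controls the unmodified $b_I$ and the terms $b_{I_l}-b_{I_l}(\xi)\zeta_l$.
Since $\zeta_l(\xi)=1$, we also have
\[
\zeta_l=1_{\{|\lambda-\xi|\le3|I_l|\}}+O(\omega_{I_l}).
\]
These indicators are monotone in $l$, so $\sum_l|\zeta_l-\zeta_{l-1}|\lesssim1$.
This proves \eqref{Equ Cluster}.
\end{proof}

For the second lemma we use the tent spaces $T^r$, $1\le r\le2$.
They consist of functions $\mathbf f=(\mathbf f_t)_{t>0}$ on $\Omega\times(0,\infty)$, with the norm
\[
\|\mathbf f\|_{T^r}=\Bigl\|y\mapsto\Bigl(\int_0^\infty\frac1{\mu(B(y,t))}\int_{B(y,t)}|\mathbf f_t|^2\,d\mu\,\frac{dt}t\Bigr)^{1/2}\Bigr\|_r .
\]
An atom is a function $\mathbf a$ supported in $B\times(0,\ell)$, for a ball $B$ of radius $\ell$, such that $\int_0^\ell\|\mathbf a_t\|_2^2\frac{dt}t\le\mu(B)^{-1}$.
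If $\Omega$ is bounded, we allow $B=\Omega$ and $\ell=\infty$.
We quote three known facts.
\begin{enumerate}
\item[(i)] $T^2=L^2(d\mu\,\frac{dt}t)$ and $[T^2,T^1]_\theta=T^q$ \cite{Am}.
Every $\mathbf f\in T^1\cap T^2$ can be written as $\sum c_j\mathbf a_j$ with atoms $\mathbf a_j$, with convergence in $T^2$ and $\sum|c_j|\lesssim\|\mathbf f\|_{T^1}$ \cite{Ru,HLMMY}.
\item[(ii)] $\|(t^mAe^{-t^mA}x)_{t>0}\|_{T^q}\lesssim\|x\|_q$ for $x\in L^2\cap L^q$ and $p_0<q\le2$ \cite[Section 3]{KU}.
\item[(iii)] For measurable sets $E,E'$, $s>0$ and $\tau\in\R$,
\[
\|1_Ee^{-(1-i\tau)sA}1_{E'}\|_{2\to2}\lesssim\exp\Bigl(-c\Bigl(\frac{\dist(E,E')}{s^{1/m}\jb\tau}\Bigr)^{\frac m{m-1}}\Bigr).
\]
For balls of radius $s^{1/m}\jb\tau$ this is \cite[Theorem 2.1]{Bl2}; see also \cite[Section 2]{KU}.
The general case follows by covering $\Omega$ with such balls and applying Schur's test.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{Lem Layer}]
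Choose $\varphi\in C_c^\infty(\frac12,2)$ with $\int_0^\infty\varphi(t^m)t^me^{-t^m}\frac{dt}t=1$, and put
\[
\Pi\mathbf f=\int_0^\infty\varphi(t^mA)\mathbf f_t\,\frac{dt}t,\qquad U_z=G_z(A)\Pi .
\]
For $\Re z\ge0$ we have $\|G_z\|_\infty\le5L$.
By the spectral theorem, $\|U_z\|_{T^2\to L^2}\lesssim L$.
We claim that
\begin{equation}\label{Equ T1}
\|U_z\|_{T^1\to L^1}\lesssim LN^{\frac12+\frac d{4M}}\qquad(\Re z=1).
\end{equation}
By (i), it suffices to consider an atom $\mathbf a$ over a ball $B$ of radius $\ell$.
Write $B_r$ for the concentric ball of radius $r$.
The $L^2$ bound gives $\|U_z\mathbf a\|_{L^1(B_{2\ell})}\lesssim L$.

To estimate $U_z\mathbf a$ outside $B_{2\ell}$, fix $t<\ell$ and put $v=\mathbf a_t$.
For $I\in\I^k$ let $h_I(\lambda)=g_I(2^{-k}\lambda)\varphi(t^m\lambda)$.
This function vanishes unless $2^kt^m\in[\frac18,8]$, so at most seven values of $k$ occur.
With $s=2^{-k}$, we have $h_I(\lambda)=w(s\lambda)e^{-s\lambda}$, where
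\[
w(\lambda)=g_I(\lambda)\varphi(2^kt^m\lambda)e^\lambda,\qquad\|w\|_{[\eta_I]}\lesssim1 .
\]
Thus $h_I(A)=\int\hat w(\tau)e^{-(1-i\tau)sA}d\tau$.
Since $\jb\tau\le\eta_I^{-1}(1+\eta_I|\tau|)$ and $s^{1/m}\cong t$, fact (iii) gives
\begin{equation}\label{Equ Off}
\|1_Eh_I(A)v\|_2\lesssim\Bigl(\frac t{\eta_I\dist(E,B)}\Bigr)^M\|v\|_2 .
\end{equation}

Put $K=N^{1/(2M)}$, $r=Kt/\eta_I$ and $R=\max(r,\ell)$.
On each annulus $B_{2^{j+1}R}\setminus B_{2^jR}$, $j\ge1$, apply the Cauchy--Schwarz inequality, the volume bound and \eqref{Equ Off}.
As $M>\frac d2$ and $r\le R$, we obtain
\begin{align*}
\|h_I(A)v\|_{L^1(\Omega\setminus B_{2R})}
&\lesssim\mu(B)^{\frac12}\sum_{j\ge1}\Bigl(\frac{2^jR}\ell\Bigr)^{\frac d2}\Bigl(\frac r{K2^jR}\Bigr)^M\|v\|_2\\
&\lesssim\mu(B)^{\frac12}\Bigl(\frac r\ell\Bigr)^{\frac d2}K^{-M}\|v\|_2 .
\end{align*}
The set $B_{2R}\setminus B_{2\ell}$ is empty unless $R=r$, and in that case its measure is $\lesssim(r/\ell)^d\mu(B)$.
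Altogether,
\[
\eta_I^{\frac d2}\|h_I(A)v\|_{L^1(\Omega\setminus B_{2\ell})}
\lesssim\mu(B)^{\frac12}\Bigl(\frac{Kt}\ell\Bigr)^{\frac d2}\bigl(\|h_I(A)v\|_2+N^{-\frac12}\|v\|_2\bigr).
\]
We now use the small overlap.
At most $7N$ of the $h_I$ are nonzero, and $\sum_I|h_I|^2\lesssim L^2$.
So the spectral theorem gives
\[
\sum_I\|h_I(A)v\|_2\lesssim N^{\frac12}\Bigl(\sum_I\|h_I(A)v\|_2^2\Bigr)^{\frac12}\lesssim LN^{\frac12}\|v\|_2 .
\]
Summing over $I$ and integrating in $t$, we find
\[
\|U_z\mathbf a\|_{L^1(\Omega\setminus B_{2\ell})}
\lesssim LN^{\frac12}K^{\frac d2}\mu(B)^{\frac12}\int_0^\ell\Bigl(\frac t\ell\Bigr)^{\frac d2}\|\mathbf a_t\|_2\,\frac{dt}t
\lesssim LN^{\frac12}K^{\frac d2}.
\]
This proves \eqref{Equ T1}.

The same argument shows that each operator $g_I(2^{-k}A)\Pi$ is bounded both $T^2\to L^2$ and $T^1\to L^1$.
The family $U_z$ is a finite combination of these operators, with analytic coefficients that are bounded on $0\le\Re z\le1$.
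Stein interpolation therefore applies, and gives
\[
\|U_\theta\|_{T^q\to L^q}\lesssim LN^{\theta(\frac12+\frac d{4M})}.
\]
Finally, let $x\in L^2\cap L^q$ and $\mathbf f_t=t^mAe^{-t^mA}x$.
Since $A$ is injective, $\Pi\mathbf f=x$.
Thus $G_\theta(A)x=U_\theta\mathbf f$, and (ii) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} A.~Amenta.
Tent spaces over metric measure spaces under doubling and related assumptions.
\emph{Oper. Theory Adv. Appl.} 240:1--29, 2014.

\bibitem{BC} J.-B.~Baillon and Ph.~Cl\'ement.
Examples of unbounded imaginary powers of operators.
\emph{J. Funct. Anal.} 100:419--434, 1991.

\bibitem{Bl1} S.~Blunck.
A H\"ormander-type spectral multiplier theorem for operators without heat kernel.
\emph{Ann. Sc. Norm. Sup. Pisa (5)} 2:449--459, 2003.

\bibitem{Bl2} S.~Blunck.
Generalized Gaussian estimates and Riesz means of Schr\"odinger groups.
\emph{J. Aust. Math. Soc.} 82:149--162, 2007.

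\bibitem{CDY} P.~Chen, X.~T.~Duong and L.~Yan.
$L^p$-bounds for Stein's square functions associated to operators and applications to spectral multipliers.
\emph{J. Math. Soc. Japan} 65:389--409, 2013.

\bibitem{CHSY} P.~Chen, D.~He, A.~Sikora and L.~Yan.
Herz versus Fefferman: symmetric and asymmetric Bochner--Riesz theory.
arXiv:2608.09247.

\bibitem{CDMY} M.~Cowling, I.~Doust, A.~McIntosh and A.~Yagi.
Banach space operators with a bounded $H^\infty$ functional calculus.
\emph{J. Aust. Math. Soc. Ser. A} 60:51--89, 1996.

\bibitem{DOS} X.~T.~Duong, E.~M.~Ouhabaz and A.~Sikora.
Plancherel-type estimates and sharp spectral multipliers.
\emph{J. Funct. Anal.} 196:443--485, 2002.

\bibitem{HH} B.~Haak and M.~Haase.
Square function estimates and functional calculi.
arXiv:1311.0453.

\bibitem{HK} B.~Haak and P.~C.~Kunstmann.
Admissibility of unbounded operators and wellposedness of linear systems in Banach spaces.
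\emph{Integral Equations Operator Theory} 55:497--533, 2006.

\bibitem{HP} M.~Haase and F.~Pannasch.
Holomorphic H\"ormander-type functional calculus on sectors and strips.
\emph{Trans. Amer. Math. Soc. Ser. B} 10, 2023.

\bibitem{Heb} W.~Hebisch.
A multiplier theorem for Schr\"odinger operators.
\emph{Colloq. Math.} 60/61:659--664, 1990.

\bibitem{HLMMY} S.~Hofmann, G.~Lu, D.~Mitrea, M.~Mitrea and L.~Yan.
Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates.
\emph{Mem. Amer. Math. Soc.} 214, no.~1007, 2011.

\bibitem{Hor} L.~H\"ormander.
Estimates for translation invariant operators in $L^p$ spaces.
\emph{Acta Math.} 104:93--140, 1960.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis.
\emph{Analysis in Banach spaces, Volume II.}
Springer, 2017.

\bibitem{KaW} N.~Kalton and L.~Weis.
The $H^\infty$-functional calculus and square function estimates.
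arXiv:1411.0472.

\bibitem{Kr} C.~Kriegler.
H\"ormander type functional calculus and square function estimates.
arXiv:1201.4830.

\bibitem{KW1} C.~Kriegler and L.~Weis.
Spectral multiplier theorems and averaged $R$-boundedness.
\emph{Semigroup Forum} 94, 2017; arXiv:1407.0194.

\bibitem{KW2} C.~Kriegler and L.~Weis.
Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds.
\emph{Math. Z.} 289, 2018; arXiv:1612.04142.

\bibitem{KU} P.~C.~Kunstmann and M.~Uhl.
Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces.
\emph{J. Operator Theory} 73:27--69, 2015. Numbering as in arXiv:1209.0358.

\bibitem{LM} C.~Le~Merdy.
On square functions associated to sectorial operators.
\emph{Bull. Soc. Math. France} 132:137--156, 2004.

\bibitem{Pis} G.~Pisier.
Some results on Banach spaces without local unconditional structure.
\emph{Compos. Math.} 37:3--19, 1978.

\bibitem{Ru} E.~Russ.
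The atomic decomposition for tent spaces on spaces of homogeneous type.
\emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} 42:125--135, 2007.

\bibitem{Str} R.~Strichartz.
Multipliers on fractional Sobolev spaces.
\emph{J. Math. Mech.} 16:1031--1060, 1967.

\bibitem{Tri} H.~Triebel.
\emph{Theory of function spaces II.}
Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
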